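\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=*}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
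\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bh}{\mathbf h}
\newcommand{\Nv}{\mathrm Nv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Height bounds for arithmetic purity]
{Optimal height bounds for arithmetic purity of strong approximation on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth toric variety over a number field with only constant regular functions, and let $Z\subset X$ be closed of pure codimension $c\geq 2$. Wei, Xu and Zhu proved that the rational points of $X\setminus Z$ are dense in its algebraic Brauer--Manin set. We show that approximation to level $q$ is achieved by a point of logarithmic height $O(\log q+(\deg Z)^{1/c}+\log s)$, where $s$ bounds the degrees and logarithmic heights of equations for $Z$. This is optimal up to a constant factor.
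\end{abstract}

\maketitle

\section{Introduction}

Wittenberg asked in \cite[Question 2.11]{Wi} whether strong approximation on a smooth variety survives the removal of a closed subset of codimension at least two. Positive answers were given for affine spaces by Cao and Xu \cite{CX} and by Wei \cite{We}, for large classes of simply connected groups in \cite{CLX} and \cite{CH}, and for certain complete toric varieties by Chen \cite{Ch}. Recently Wei, Xu and Zhu \cite[Theorem 1.2]{WXZ} treated every smooth toric variety $X$ over a number field $k$ with $H^0(X,\cO_X)=k$. They proved that $U(k)$ is dense in $U(\A_k)^{\Br_1(U)}$ whenever $Z=X\setminus U$ has codimension at least two. The case $Z=\varnothing$ is due to Santens \cite{San}, and further density theorems can be found in \cite{Wa} and \cite{Zh}. A density statement leaves the following question open.

\begin{question}\label{question}
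How small can the approximating rational point be taken, in terms of the required accuracy and of the subset $Z$?
\end{question}

The closest earlier result is due to Huang \cite{Hu}. He proved equidistribution of rational points on $U$ when $X$ is split and proper over $\QQ$ and $-K_X$ is globally generated. For a congruence condition modulo $q$, his error term gives a point of $X$ whose logarithmic height is bounded by a power of $q$. The dependence on $Z$ in his sieve is unspecified. In this paper we answer Question \ref{question} up to a constant factor, in the full generality of \cite[Theorem 1.2]{WXZ}.

Throughout, $X$ is a smooth toric variety of dimension $n\geq1$ over $k$, with open torus $T$ and $H^0(X,\cO_X)=k$. We fix the following data:
\begin{itemize}
\item a flat separated model $\cX$ of $X$, of finite type over $\cO_k$;
\item a compact set $\cK\subset X(k_\infty)$ and a Riemannian metric on $X(k_\infty)$, scaled so that its injectivity radius exceeds $2$ on $\cK$;
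\item the logarithmic height $h$ attached to an adelically metrized line bundle on $X$;
\item finitely many open subsets covering $X$, each with a locally closed embedding in a projective space. We call them charts. One chart suffices if $X$ is quasi-projective.
\end{itemize}
For a closed subset $Z\subset X$, let $\deg_cZ$ be the total degree of its irreducible components of codimension $c$, summed over the charts, and put $\deg Z=\sum_c\deg_cZ$. The \emph{size} of a nonzero polynomial is its degree plus the logarithmic Weil height of its coefficient vector. Let $s(Z)$ be the least integer $s\geq3$ such that, in each chart, $Z$ is the common zero set of forms of size at most $s$. We write $\cZ$ for the closure of $Z$ in $\cX$, and put $U=X\setminus Z$ and $\cU=\cX\setminus\cZ$.

A triple $(Z,q,\xi)$ is called \emph{admissible} if $Z\subset X$ is closed of codimension at least two, $q$ is a positive integer, and
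$$\xi\in\bigl(\cK\times\cX(\widehat\cO_k)\bigr)\cap X(\A_k)^{\Br_1(X)},\qquad \xi_v\in\cU(\cO_v)\ \text{ for all finite } v\nmid q .$$
For such a triple, $W(Z,q,\xi)$ denotes the set of $x\in X(k_\infty)\times\cX(\widehat\cO_k)$ such that
$$\dist(x_\infty,\xi_\infty)<1/q,\qquad x\equiv\xi \bmod q,\qquad x_v\in\cU(\cO_v)\ \text{ for all finite } v\nmid q .$$

\begin{thm}\label{main}
There is a constant $C$, depending only on the fixed data, such that for every admissible triple the set $W(Z,q,\xi)$ contains a point $x\in U(k)\cap T(k)$ with
$$h(x)\leq C\Bigl(\log q+\sum_{c=2}^n(\deg_cZ)^{1/c}+\log s(Z)\Bigr).$$
\end{thm}

This contains the theorem of Wei, Xu and Zhu. Indeed, $\Br_1(U)=\Br_1(X)$ by purity of the Brauer group, and any $\xi\in U(\A_k)$ is integral on some model of $X$ by \cite[\S2]{LX}. Every neighbourhood of $\xi$ in $U(\A_k)$ then contains $W(Z,q,\xi)$ for sufficiently divisible $q$.

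Since $s(Z)$ is already a logarithmic quantity, the bound is doubly logarithmic in the coefficients of the equations of $Z$. For proper $X$, the case $q=1$ is a search bound. If $Z$ has pure codimension $c\geq 2$ and $\cU$ has an $\cO_k$-point, then it has one of logarithmic height $O((\deg Z)^{1/c}+\log s(Z))$.

None of the three terms can be lowered, on any quasi-projective $X$ and in any codimension.

\begin{thm}\label{sharp}
Suppose that there is a single chart $X\subset\PP^M$, that $h$ is the Weil height of this embedding, and that $1\in T(k)$ lies in $\cK\times\cX(\widehat\cO_k)$. Let $2\leq c\leq n$. There are a positive integer $q_*$ and a constant $C$ with the following property. For every positive multiple $q$ of $q_*$, every $D\geq C$ and every $s\geq D^4$, there is an admissible triple $(Z,q,\xi)$, with $Z$ of pure codimension $c$, $\deg Z\leq D$ and $s(Z)\leq s$, such that
$$h(x)\geq C^{-1}\bigl(\log q+D^{1/c}+\log s\bigr)-C\qquad\text{for all } x\in X(k)\cap W(Z,q,\xi).$$
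\end{thm}

We do not determine the best constant in Theorem \ref{main}. Also, Theorem \ref{sharp} concerns the worst $Z$ of given degree and size, and a particular $Z$ may admit much smaller points.

We deduce Theorem \ref{main} from an asymptotic formula, Theorem \ref{count}, for the number of points of $W(Z,q,\xi)$ with all heights prescribed in the sense of Peyre \cite{Pe}. For projective $X$ and $Z=\varnothing$, formulas of this kind appear in \cite{Bon} and \cite[Theorem 2]{TTT}. Ours is uniform in $(Z,q,\xi)$, and it has a power saving when $\deg Z$ is bounded.

We count on universal torsors, following Salberger \cite{Sal} and, in the non-split and non-proper cases, Santens \cite{San}. Scaling an affine space with positive weights is also used for purity by Wang \cite{Wa}. The subset $Z$ is removed by a form of Ekedahl's sieve \cite{Ek}, \cite{Po1}. For equations of fixed degree, a version of that sieve with logarithmic dependence on the coefficients is due to Browning and Heath-Brown \cite{BHB}. The usual argument fixes a residue class at every prime until the remaining local densities have small sum, which would cost about $(\deg Z)^{1/(c-1)}$. We fix classes only up to $(\deg Z)^{1/c}$, and treat the intermediate primes by Brun's truncation and Rankin's trick.

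We write $\A_k$ for the adeles of $k$, $k_\infty=k\otimes_\QQ\RR$ and $\widehat\cO_k=\prod_{v\nmid\infty}\cO_v$. The residue field at a finite place $v$ is $\FF_v$, of order $\Nv$. Absolute values satisfy the product formula, and heights are relative to $k$. We put $\Br_1(X)=\ker(\Br(X)\to\Br(X_{\bar k}))$, and $X(\A_k)^{\Br_1(X)}$ is the set of adelic points orthogonal to this group. Implied constants may depend on the fixed data, but never on $Z$, $q$ or $\xi$.

\section{Torsors and heights for toric varieties}

In this section we transfer the counting problem to an affine space. The constructions are standard, and more details can be found in \cite{Sal} and \cite{San}.

Let $\Delta(1)$ be the set of rays of the fan of $X_{\bar k}$. For $\rho\in\Delta(1)$, let $u_\rho$ be its primitive generator and $D_\rho$ the corresponding divisor. The condition $H^0(X,\cO_X)=k$ means that the convex cone generated by the $u_\rho$ is the whole space (see the proof of \cite[Lemma 2.2]{WXZ}). By \cite[Theorem 4.2.1]{CLS} we have dual exact sequences
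$$0\to\widehat T\to\ZZ^{\Delta(1)}\to\Pic(X_{\bar k})\to0,\qquad 1\to S\to Q\xrightarrow{\ \pi\ }T\to1 .$$
Here $Q=\Res_{E/k}\mathbb G_m$, where $E=\prod_iK_i$ is the \'etale algebra of the Galois set $\Delta(1)$. The group $S$ is of multiplicative type and need not be connected.

Put $V=\Res_{E/k}\mathbb A^1$, with coordinates $y_\rho$ over $\bar k$. Cox's construction \cite[\S5.1]{CLS} is Galois equivariant. It gives a $Q$-stable open subset $Y\subset V$, with complement of codimension at least two, such that $\pi$ extends to a universal torsor $\pi\colon Y\to X$. Let $\Gamma\ni1$ be a set of representatives of $T(k)/\pi(Q(k))$, and put $\pi_\gamma(y)=\gamma\cdot\pi(y)$. Then
\begin{equation}\label{partition}
T(k)=\coprod_{\gamma\in\Gamma}\pi_\gamma(Q(k)).
\end{equation}
Since $H^1(k,Q)=0$, we have $\Gamma\cong H^1(k,S)$, and the $\pi_\gamma\colon Y\to X$ are all the twists of $\pi$.

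\begin{lem}\label{descent}
Let $\Omega\subset X(\A_k)$ be compact.
\begin{enumerate}
\item We have $X(\A_k)^{\Br_1(X)}=\bigcup_{\gamma\in\Gamma}\pi_\gamma(Y(\A_k))$.
\item Only finitely many of the sets $\pi_\gamma(Y(\A_k))$ meet $\Omega$.
\item For each $\gamma$, some compact subset of $Y(\A_k)$ meets every $S(\A_k)$-orbit in $\pi_\gamma^{-1}(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the descent theorem \cite[Theorem 6.1.2(a)]{Sk}, which applies because $\bar k[X]^\times=\bar k^\times$.

Outside a finite set of places, $\pi$ extends to a torsor over $\cX$ and all points of $\Omega$ are integral. If $\pi_\gamma(Y(\A_k))$ meets $\Omega$, the class of $\gamma$ in $H^1(k,S)$ is unramified outside this set. There are finitely many such classes by \cite[Theorem 6.5.13]{Po2}. This proves (2).

For every $v$, the map $\pi_\gamma\colon Y(k_v)\to X(k_v)$ is open and has closed image. So the intersection of a compact set with this image is covered by the image of a compact set. For almost all $v$, an integral point of the image has an integral lift, because $H^1(\cO_v,S)\to H^1(k_v,S)$ is injective. This proves (3).
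\end{proof}

Let $\fa$ be the space of Galois invariant vectors $a\in\RR^{\Delta(1)}$ with $\sum_\rho a_\rho u_\rho=0$. The pairing $\langle\sum l_\rho D_\rho,a\rangle=\sum l_\rho a_\rho$ identifies $\fa$ with $\Hom(\Pic(X),\RR)$. Put
$$\kappa(a)=\sum_\rho a_\rho=\langle-K_X,a\rangle,\qquad a_{\min}=\min_\rho a_\rho .$$
The vector $-\sum u_\rho$ is a non-negative combination of the $u_\rho$. Averaging such a relation over the Galois action gives
\begin{equation}\label{azero}
a^0\in\fa\quad\text{with}\quad a^0_{\min}\geq1 .
\end{equation}

Choose divisors $L_j=\sum_\rho l_{j\rho}D_\rho$, defined over $k$, which form a basis of $\Pic(X)\otimes\QQ$. Give $\cO(L_j)$ an adelic metric that is smooth at the infinite places and locally constant at the finite places. Define $\bh\colon X(k)\to\fa$ by letting $\langle L_j,\bh(x)\rangle$ be the logarithmic height of $x$ with respect to $L_j$.

Let $\chi_j=\prod_\rho y_\rho^{l_{j\rho}}$. The pull-back by $\pi_\gamma$ of the canonical rational section of $\cO(L_j)$, divided by $\chi_j$, is a nowhere vanishing section $\vartheta_j$ on $Y$. Define a continuous map $\bh_\gamma\colon Y(\A_k)\to\fa$ by
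$$\langle L_j,\bh_\gamma(y)\rangle=-\sum_v\log\|\vartheta_j(y_v)\|_v .$$
It equals $\bh\circ\pi_\gamma$ on $Y(k)$, and
\begin{equation}\label{equivariance}
\langle L_j,\bh_\gamma(ty)-\bh_\gamma(y)\rangle=\log|\chi_j(t)|_{\A_k}\qquad\text{for } t\in S(\A_k).
\end{equation}

Let $dy$ be the Haar measure on $V(\A_k)$ for which $V(k)$ has covolume one. We restrict it to $Y(\A_k)$. For $a\in\fa$, let $e^a\in Q(k_\infty)$ be the element whose $\rho$-coordinate is the positive real number $\exp(a_\rho/[k:\QQ])$ at every infinite place. The relation $\sum a_\rho u_\rho=0$ shows that $e^a\in S(k_\infty)$. We have
\begin{equation}\label{scaling}
\pi_\gamma(e^ay)=\pi_\gamma(y),\qquad \bh_\gamma(e^ay)=\bh_\gamma(y)+a,\qquad d(e^ay)=e^{\kappa(a)}dy .
\end{equation}

\begin{lem}\label{weight}
Let $\Omega\subset X(\A_k)$ and $\cB\subset\fa$ be compact, and let $\gamma\in\Gamma$. There is a function $\omega_\gamma\colon Y(\A_k)\to[0,1]$ with the following properties.
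\begin{enumerate}
\item It is a finite sum of products of a compactly supported Lipschitz function on $Y(k_\infty)$ with the characteristic function of a compact open set of finite adelic points of $Y$.
\item If $\pi_\gamma(y)\in\Omega$ and $\bh_\gamma(y)\in\cB$, then $\sum_{t\in S(k)}\omega_\gamma(ty)=1$. The number of nonzero terms is bounded independently of $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S(\A_k)^1$ be the common kernel of the $|\chi_j|_{\A_k}$. The quotient $S(\A_k)^1/S(k)$ is compact. This is classical for tori, and the adelic points of the identity component of $S$ are cocompact in $S(\A_k)$; see \cite{Bor}. By Lemma \ref{descent}(3) and \eqref{equivariance}, there is therefore a compact set meeting the $S(k)$-orbit of every $y$ as in (2).

Choose $\omega_0\geq0$ of the form (1) and equal to $1$ on this compact set. Put
$$\omega_\gamma(y)=\omega_0(y)\Big/\max\Bigl(1,\sum_{t\in S(k)}\omega_0(ty)\Bigr).$$
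The action of $S(\A_k)$ on $Y(\A_k)$ is proper and $S(k)$ is discrete. So only finitely many translates of the support of $\omega_0$ meet that support. Both properties follow.
\end{proof}

\begin{definition}\label{measure}
Fix a Haar measure $db$ on $\fa$. For a relatively compact Borel set $W\subset X(\A_k)$, define $\tau_\gamma(W)$ by
$$\vol\Bigl(\{y\in Y(\A_k):\pi_\gamma(y)\in W,\ \bh_\gamma(y)\in\cB\}/S(k)\Bigr)=\tau_\gamma(W)\int_\cB e^{\kappa(b)}\,db$$
for all bounded Borel sets $\cB\subset\fa$. Put $\tau(W)=\sum_{\gamma\in\Gamma}\tau_\gamma(W)$.
\end{definition}

The volume on the left is finite by Lemma \ref{weight}. By \eqref{scaling} it is multiplied by $e^{\kappa(a)}$ when $\cB$ is translated by $a$, so it has the stated form. The sum over $\gamma$ is finite by Lemma \ref{descent}(2). Up to normalization, $\tau$ is Salberger's form of the Tamagawa measure on the Brauer--Manin set \cite[\S5]{Sal}. We shall use only the definition.

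\section{A uniform geometric sieve}

In this section we prove the sieve estimate. The density $\sigma$ below can be very small, so it is important that the error term is relative. Implied constants in this section depend only on $d$.

\begin{prop}\label{sieve}
For each $d\geq1$ there is a constant $C_d$ with the following property. Let $P,s\geq3$, and let $m$ be a positive integer divisible by all primes up to $P$. For each prime $p\nmid m$ let $R_p\subset\FF_p^d$, and put $g(p)=\#R_p/p^d$. Assume that
\begin{enumerate}
\item $g(p)\leq\frac12(P/p)^2$ for all $p\nmid m$;
\item for each $1\leq j\leq d$ there is a primitive polynomial $f_j\in\ZZ[y_1,\dots,y_d]$ that does not involve $y_j$, has degree at most $s$ and coefficients bounded by $e^s$, and vanishes on every $R_p$.
\end{enumerate}
Then $\sigma=\prod_{p\nmid m}(1-g(p))$ satisfies $\log\sigma^{-1}\ll P/\log P$. Moreover, let $\cC\subset\ZZ^d\cap[-e^s,e^s]^d$ be a product of $d$ arithmetic progressions, each with difference $m$ and $B$ terms. If $\log B\geq C_d(P+\log m+\log s)$, then
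$$\#\{y\in\cC: y\bmod p\notin R_p\text{ for all }p\nmid m\}=\sigma B^d\Bigl(1+O\bigl(B^{-1/(32\log P)}\bigr)\Bigr).$$
\end{prop}

\begin{proof}
All primes considered are prime to $m$, hence larger than $P$. The letter $\ell$ denotes a squarefree product of such primes, and $g(\ell)=\prod_{p\mid\ell}g(p)$. Put $\theta=1/(2\log P)<1/2$. By (1) and Chebyshev's estimate,
$$\sum_pp^\theta g(p)\leq P^\theta\sum_{p>P}(P/p)^{3/2}\ll P/\log P .$$
Since $g(p)\leq1/2$, both $\sigma^{-1}$ and $\Pi=\prod_p(1+p^\theta g(p))$ are at most $\exp(O(P/\log P))$. For large $C_d$, both are at most $B^{\theta/64}$. Put $z=B^{1/8}$. Rankin's trick gives
\begin{equation}\label{rankin}
\sum_{\ell>z}g(\ell)\leq z^{-\theta}\Pi .
\end{equation}
For $\ell\leq B$, each class modulo $\ell$ contains $(B/\ell+O(1))^d$ points of $\cC$. Hence
\begin{equation}\label{level}
\#\{y\in\cC:y\bmod p\in R_p\text{ for all }p\mid\ell\}=g(\ell)B^d\bigl(1+O(\ell/B)\bigr).
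\end{equation}

\smallskip
\emph{Primes $p\leq z$.} Let $N(y)$ be the product of the primes $p\leq z$ with $y\bmod p\in R_p$. With $\mu$ the M\"obius function, we have
$$\Bigl|\mathbf 1_{N(y)=1}-\sum_{\ell\mid N(y),\ \ell\leq z}\mu(\ell)\Bigr|\leq\#\{\ell\mid N(y):z<\ell\leq z^2\}.$$
This is clear if $N(y)=1$. Otherwise the left side is the absolute value of the sum of $\mu(\ell)$ over the divisors $\ell>z$ of $N(y)$. Fix $p\mid N(y)$ and pair each $\ell\mid N(y)/p$ with $p\ell$. The terms that do not cancel are those $p\ell$ with $\ell\leq z<p\ell$, and these satisfy $p\ell\leq z^2$.

We sum over $y\in\cC$ and use \eqref{rankin} and \eqref{level}. The proportion of $y\in\cC$ with $N(y)=1$ is
$$\sum_{\ell\leq z}\mu(\ell)g(\ell)+O\Bigl(\frac{z\Pi}B+\sum_{\ell>z}g(\ell)\Bigr)=\sigma+O(z^{-\theta}\Pi).$$

\smallskip
\emph{Primes $z<p\leq B$.} By \eqref{level} and \eqref{rankin}, these primes remove a proportion $O(z^{-\theta}\Pi)$ of $\cC$.

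\smallskip
\emph{Primes $p>B$.} At most $dsB^{d-1}$ points of $\cC$ are zeros of some $f_j$, and we discard them. Suppose that $y$ is one of the others and that $y\bmod p\in R_p$. The reduction of $f_1$ modulo $p$ is a nonzero polynomial vanishing at $y$. Let $j\geq1$ be the least index such that it becomes the zero polynomial after substituting $y_1,\dots,y_j$ for the first $j$ variables.

Fix $j$ and all coordinates of $y$ other than $y_j$. This fixes the nonzero integer $f_j(y)$, which is divisible by $p$. As $\log|f_j(y)|\ll s^2$, there are $O(s^2)$ choices for $p$. Given $p$, the minimality of $j$ leaves at most $s$ classes for $y_j$ modulo $p$. Each class contains at most one term of the $j$-th progression, because $p>B$ and $p\nmid m$. So the primes $p>B$ remove a proportion $O(s^3/B)$ of $\cC$, which is $O(z^{-\theta})$.

\smallskip
The total error in the proportion is $O(z^{-\theta}\Pi)$. Since $z^{-\theta}\Pi\sigma^{-1}\leq B^{-\theta/8+\theta/32}\leq B^{-\theta/16}$, the result follows.
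\end{proof}

\section{Strong approximation with height bounds}

In this section we apply Proposition \ref{sieve} on the torsors $\pi_\gamma$ and prove Theorem \ref{main}.

Let $\Omega$ be the product of the closed $1$-neighbourhood of $\cK$ with $\cX(\widehat\cO_k)$. It is compact and contains every $W(Z,q,\xi)$. Let $\cB$ be the closed Euclidean unit ball of $\fa$. Let $\Gamma_0$ be the finite set of $\gamma\in\Gamma$ for which $\pi_\gamma(Y(\A_k))$ meets $\Omega$. For these $\gamma$ we fix $\omega_\gamma$ as in Lemma \ref{weight}, extended by zero to $V(\A_k)$.

Put $\cV=\Res_{\cO_E/\cO_k}\mathbb A^1$, and let $\cY\subset\cV$ be the complement of the closure of $V\setminus Y$. Choose a positive integer $q_0$ such that the following hold after inverting $q_0$:
\begin{itemize}
\item $\cO_E$ is \'etale over $\ZZ$;
\item the charts extend to an open cover of $\cX$, with embeddings in projective spaces;
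\item for $\gamma\in\Gamma_0$, the map $\pi_\gamma$ extends to a torsor $\cY\to\cX$ under a smooth model of $S$;
\item for $\gamma\in\Gamma_0$ and finite $v\nmid q_0$, the function $\omega_\gamma$ depends on $y_v$ only through the factor $\mathbf 1_{\cY(\cO_v)}$, and $\|\vartheta_j\|_v=1$ on $\cY(\cO_v)$.
\end{itemize}
Take a $\ZZ$-basis of each $\cO_{K_i}$ and divide it by a large power of $q_0$. This identifies $V(k)=E$ with $\QQ^d$ and $V(\A_k)$ with $\A_\QQ^d$, where $d=[E:\QQ]$, in such a way that all $\omega_\gamma$ are supported in $\RR^d\times\widehat\ZZ^d$. The measure $dy$ becomes the standard one, and $e^a$ acts diagonally on $\RR^d$.

\begin{lem}\label{input}
Let $Z\subset X$ be closed of codimension at least two, and let $\gamma\in\Gamma_0$. For $p\nmid q_0$, let $R_p$ be the complement of $\prod_{v\mid p}\pi_\gamma^{-1}(\cU)(\FF_v)$ in $\prod_{v\mid p}\cV(\FF_v)=\FF_p^d$. If $C_1\geq q_0$ is sufficiently large, independently of $Z$, then the sets $R_p$ for $p>P$ satisfy conditions {\upshape(1)} and {\upshape(2)} of Proposition \ref{sieve} with
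$$P=C_1\Bigl(1+\sum_c(\deg_cZ)^{1/c}\Bigr),\qquad s=s(Z)^{C_1}.$$
\end{lem}

\begin{proof}
(1) In a chart, the closure over $\cO_k$ of a component of $Z$ is flat, so its fibres in the ambient projective space have the same dimension and degree. A projective scheme of pure dimension $e$ and degree $D$ over $\FF_v$ has at most $D\cdot\#\PP^e(\FF_v)$ rational points. Hence
$$\#\cZ(\FF_v)\ll\sum_c\deg_cZ\cdot(\Nv)^{n-c}\qquad\text{for } v\nmid q_0 .$$
Each fibre of $\pi_\gamma$ has $O((\Nv)^{\dim V-n})$ points over $\FF_v$, and $\cV\setminus\cY$ has $O((\Nv)^{\dim V-2})$ points. For $p>P$ we obtain
$$g(p)\ll p^{-2}+\sum_{c=2}^n\frac{\deg_cZ}{p^c}\leq p^{-2}+\sum_{c=2}^n\Bigl(\frac P{C_1p}\Bigr)^c\ll C_1^{-2}(P/p)^2 .$$
This gives (1) for large $C_1$.

(2) We use the elementary height inequalities for sums and products, and Gelfond's inequality \cite[\S1.6]{BG}. The latter shows that a factor of a polynomial of size $t$, in a fixed number of variables, has size $O(t)$.

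We first cover $Z'=V\setminus\pi_\gamma^{-1}(U)$ by $O(s(Z))$ sets $\{f=f'=0\}$, where $f,f'\in k[V]$ are coprime and have size $O(s(Z))$. One fixed pair takes care of $V\setminus Y$. Let $X'$ be a chart. The map from $\pi_\gamma^{-1}(X')$ to projective space is given by fixed polynomials with no common zero there. So $Z'\cap\pi_\gamma^{-1}(X')$ is cut out in $\pi_\gamma^{-1}(X')$ by polynomials of size $O(s(Z))$. Take a nonzero one, and let $f$ run over its irreducible factors whose zero sets meet $\pi_\gamma^{-1}(X')$. Since $Z'$ has codimension at least two, some other equation $f'$ is prime to $f$. These pairs give the required covering.

Now work over $\ZZ[1/q_0]$. As $\pi_\gamma$ is flat, the complement of $\pi_\gamma^{-1}(\cU)$ in $\cV$ is the closure of $Z'$. Let $\cR\subset\mathbb A^d$ be the complement of the Weil restriction of $\pi_\gamma^{-1}(\cU)$, so that $R_p=\cR(\FF_p)$. After a finite \'etale base change, $\mathbb A^d$ becomes the product of the conjugates of $\cV$, and $\cR$ becomes the union of the inverse images of the conjugates of the closure of $Z'$. Thus $\cR$ is the closure of $\cR_\QQ$. In particular, an integral polynomial that vanishes on $\cR_\QQ$ vanishes on every $R_p$.

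For each pair $(f,f')$, take the norms $F,F'\in\QQ[y_1,\dots,y_d]$ from $k$ to $\QQ$. They are coprime, because different conjugates involve different factors of the product above. The sets $\{F=F'=0\}$ cover $\cR_\QQ$. Fix $j$. If $F$ does not involve $y_j$, take $F$, and otherwise take the resultant of $F$ and $F'$ with respect to $y_j$. In both cases we get a nonzero element of the ideal $(F,F')$, free of $y_j$ and of size $s(Z)^{O(1)}$. Multiply these elements over all the pairs and scale the product to be primitive. This is the required $f_j$.
\end{proof}

Theorem \ref{main} will follow from the next result. For an admissible triple, put
$$\Lambda=\log q+\sum_c(\deg_cZ)^{1/c}+\log s(Z)\geq1 .$$

\begin{thm}\label{count}
There are constants $C_2,\delta>0$ with the following property. Let $(Z,q,\xi)$ be admissible and let $W=W(Z,q,\xi)$. Then $\tau(W)\geq e^{-C_2\Lambda}$. Moreover, for every $a\in\fa$ with positive coordinates and
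$$a_{\min}\geq C_2\bigl(\Lambda+\log(2+\kappa(a))\bigr),$$
the number of $x\in T(k)\cap W$ with $\bh(x)\in a+\cB$ is
$$\tau(W)\int_{a+\cB}e^{\kappa(b)}\,db\cdot\Bigl(1+O\bigl(e^{-\delta a_{\min}/\log(2+\deg Z)}\bigr)\Bigr).$$
\end{thm}

\begin{proof}
For $\gamma\in\Gamma_0$ put
$$\Phi_\gamma(y)=\omega_\gamma(y)\,\mathbf 1_W(\pi_\gamma(y))\,\mathbf 1_\cB(\bh_\gamma(y)),$$
extended by zero to $V(\A_k)$. By \eqref{partition}, \eqref{scaling} and Lemma \ref{weight}(2), the number to be estimated is
\begin{equation}\label{unfold}
\sum_{\gamma\in\Gamma_0}\ \sum_{y\in E^\times}\Phi_\gamma(e^{-a}y).
\end{equation}
In the same way, Definition \ref{measure} gives
\begin{equation}\label{volume}
\sum_{\gamma\in\Gamma_0}\int\Phi_\gamma\,dy=\tau(W)\int_\cB e^{\kappa(b)}\,db .
\end{equation}

\smallskip
\emph{Step 1: separating the small primes.} Let $P$ and $R_p$ be as in Lemma \ref{input}. At the places dividing $q_0$, the functions $\omega_\gamma$ and $\bh_\gamma$ are locally constant, and $\pi_\gamma$ is Lipschitz on compact sets. So there is a fixed power $q_1$ of $q_0$ such that $\Phi_\gamma$ depends on these components of $y$ only modulo $q_1q$. Put
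$$m=q_1q\prod_{p\leq P}p,\qquad\text{so that}\quad\log m\ll\Lambda .$$
At the other primes dividing $m$, the conditions on $y$ depend only on $y\bmod m$, because $\pi_\gamma$ is a morphism $\cY\to\cX$ there. Hence on $\RR^d\times\widehat\ZZ^d$ we can write
$$\Phi_\gamma(y)=\phi_u(y_\infty)\prod_{p\nmid m}\mathbf 1_{y\bmod p\,\notin R_p},\qquad u=y\bmod m .$$
With $\sigma$ as in Proposition \ref{sieve}, it follows that
\begin{equation}\label{integral}
\int\Phi_\gamma\,dy=\sigma m^{-d}\sum_{u\in(\ZZ/m)^d}\int_{\RR^d}\phi_u .
\end{equation}

Each nonzero $\phi_u$ is the product of two functions. The first is one of finitely many fixed Lipschitz functions with compact support in $Y(k_\infty)$. The second is the characteristic function of the conditions $\dist(\pi_\gamma(y_\infty),\xi_\infty)<1/q$ and $\bh_\gamma(y)\in\cB$. By \eqref{scaling}, the map $(\pi_\gamma,\bh_\gamma)$ is a submersion in the variable $y_\infty$. So, on the support of the first function, the $\epsilon$-neighbourhood of the boundary of these conditions has measure $O(\epsilon)$. Consequently, for any tiling of $\RR^d$ by boxes of diameter at most $\epsilon\leq1$, the upper and lower Riemann sums of $\phi_u$ are both
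\begin{equation}\label{riemann}
\int_{\RR^d}\phi_u+O(\epsilon).
\end{equation}

\smallskip
\emph{Step 2: the lower bound for $\tau(W)$.} By Lemma \ref{descent}(1), we have $\xi=\pi_\gamma(\eta)$ for some $\gamma\in\Gamma_0$ and $\eta\in Y(\A_k)$. By \eqref{scaling} we may assume that $\bh_\gamma(\eta)=0$. By Lemma \ref{weight}(2) we may then move $\eta$ by $S(k)$ so that $\omega_\gamma(\eta)\gg1$. Let $u$ be the class of $\eta$ modulo $m$. Since $\xi\in W$, we have $\phi_u\gg1$ on a ball of radius $\gg1/q$ about $\eta_\infty$. Now \eqref{volume}, \eqref{integral} and the bound for $\sigma$ in Proposition \ref{sieve} give
\begin{equation}\label{lower}
\tau(W)\gg\sigma(qm)^{-d}\geq e^{-O(\Lambda)} .
\end{equation}

\smallskip
\emph{Step 3: the count.} Let $B=\lfloor\exp(a_{\min}/(2[k:\QQ]))\rfloor$. For large $C_2$ we have $m\leq B^{1/4}$. Tile $\RR^d$ by half-open cubes of side $mB$. Every diagonal entry of $e^a$ is at least $B^2$. So the image of a cube under $e^{-a}$ has diameter at most $B^{-1/2}$, and its volume is $(mB)^de^{-\kappa(a)}$.

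The integral points of a cube in a class $u$ modulo $m$ form a product $\cC$ of progressions with $B$ terms each. The cubes that contribute to \eqref{unfold} have coordinates $O(e^{\kappa(a)})$. By Lemma \ref{input} and the hypothesis on $a$, Proposition \ref{sieve} applies to each such $\cC$, with $s=s(Z)^{C_1}+\kappa(a)+O(1)$. We bound $\phi_u$ above and below on the image of each cube, and use \eqref{riemann} and \eqref{integral}. This gives, for every $\gamma\in\Gamma_0$,
$$e^{-\kappa(a)}\sum_{y\in\ZZ^d}\Phi_\gamma(e^{-a}y)=\Bigl(1+O\bigl(B^{-1/(32\log P)}\bigr)\Bigr)\int\Phi_\gamma\,dy+O(B^{-1/2}).$$
A point of $E\setminus E^\times$ has a zero coordinate, so such points contribute $O(1/B)$ to the left side.

Finally we sum over $\gamma$ and use \eqref{unfold} and \eqref{volume}. By \eqref{lower}, we have $B^{-1/2}\leq B^{-1/4}\tau(W)$ for large $C_2$. Since $\log P\ll\log(2+\deg Z)$, the stated formula follows.
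\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $a=C_3\Lambda a^0$, with $a^0$ as in \eqref{azero}. We have $\Lambda\geq1$ and $\log(2+\deg Z)\ll\Lambda$. So for a sufficiently large constant $C_3$, Theorem \ref{count} applies and its relative error is at most $1/2$. Hence there is $x\in T(k)\cap W$ with $\bh(x)=O(\Lambda)$. It lies in $U(k)$, since it lies in $\cU(\cO_v)$ for $v\nmid q$.

A positive power of the line bundle defining $h$ is an integral combination of the $L_j$. The heights attached to two adelic metrics on one line bundle differ by a bounded function on the rational points of the compact set $\Omega$. Therefore $h(x)=O(\Lambda)$.
\end{proof}

\section{Optimality of the bound}

In this section we prove Theorem \ref{sharp}. We choose $Z$ so that it forces a congruence at each small prime and excludes each small rational point at a separate large prime. The second device is the classical use of the Chinese remainder theorem to produce large blocks of lattice points invisible from the origin.

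We keep the hypotheses of Theorem \ref{sharp}, so that $1\in\Gamma_0$. Let $X^*$ be the closure of $X$ in $\PP^M$. Choose linear forms $\lambda_0,\dots,\lambda_c$ over $k$ whose common zero set $A$ does not contain $1\in T(k)$ and meets $X^*$ in dimension $n-c-1$. For $c=n$ this means that $A\cap X^*$ is empty. Let $\psi=(\lambda_0:\dots:\lambda_c)$ be the projection from $A$. After a linear change we may assume that $\psi(1)=w_0=(1:0:\dots:0)$.

Choose a multiple $q_*$ of $q_0$ such that the $\lambda_i$ are integral at every finite $v\nmid q_*$, and such that the stated properties of $A$ persist modulo these $v$. For $z\in\PP^c(k)$, let $Z_z\subset X$ be defined by the equations $z_i\lambda_j-z_j\lambda_i=0$.

\begin{lem}\label{linear}
Every component of $Z_z$ has codimension $c$, and $\deg Z_z\leq\deg X^*$. For finite $v\nmid q_*$, a point of $\cX(\FF_v)$ lies outside the closure of $Z_z$ if and only if it lies outside $A$ and its image under $\psi$ is not $z\bmod v$.
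\end{lem}

\begin{proof}
Choose coordinates of $z$ that are primitive at $v$. Over the local ring of $\cO_k$ at $v$, the equations reduce to $c$ linear ones, and one further linear equation cuts out $A$. So on both fibres of the closure of $X^*$ they define a set of dimension at most $n-c$. By Krull's theorem, every component of the subscheme they define in $\cX$ has codimension at most $c$. Hence all these components have codimension $c$, and none lies in the special fibre. The subscheme is therefore supported on the closure of $Z_z$, which gives the last assertion. The degree bound is B\'ezout's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $P=C_1(1+D^{1/c})$, with $C_1\geq q_*$ as in Lemma \ref{input}, and put $I=\lfloor D/\deg X^*\rfloor-1$. Let $\Sigma$ be the set of finite places $v\nmid q_*$ above primes $p\leq P$. For a small fixed $\epsilon>0$, let
$$\Sigma'=\{v\in\Sigma:\Nv\leq\epsilon D^{1/c}\}.$$
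Then $\#\PP^c(\FF_v)\leq I$ for all $v\in\Sigma'$. Let $w_0,\dots,w_J$ be the points of $\PP^c(k)$ of logarithmic height at most $\epsilon\log s$. For small $\epsilon$ we have $J\ll s^{1/4}$. Choose places $v_0,\dots,v_J$ above the first $J+1$ primes larger than $P$.

By the Chinese remainder theorem, there are points $z^{(0)},\dots,z^{(I)}\in\PP^c(k)$ such that
\begin{enumerate}
\item for $v\in\Sigma$, none of them reduces to $w_0$;
\item for $v\in\Sigma'$, their reductions cover $\PP^c(\FF_v)\setminus\{w_0\}$;
\item $z^{(0)}\equiv w_j\bmod v_j$ for $0\leq j\leq J$.
\end{enumerate}
Since $P\ll s^{1/8}$, they can be taken of logarithmic height $O(P+J\log(P+J))=O(s^{1/3})$.

Let $Z=\bigcup_iZ_{z^{(i)}}$. By (3) and Lemma \ref{linear}, its closure contains the reduction of $1$ at $v_0$, so it is not empty. It has pure codimension $c$ and degree at most $D$. It is cut out by products of $I+1$ linear forms, and these products have size $O(Ds^{1/3})=O(s^{7/12})$. Thus $s(Z)\leq s$ once $D$, and hence $s$, is large.

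Next we construct $\xi$. Put $\eta_v=1$ at the infinite places and at the places above primes $p\leq P$. For $p>P$, Lemma \ref{input} with $\gamma=1$ gives $R_p\neq\FF_p^d$, so we can choose $\eta_p\in\ZZ_p^d$ with reduction outside $R_p$. Then $\eta\in Y(\A_k)$, and $\xi=\pi(\eta)$ is orthogonal to $\Br_1(X)$ by Lemma \ref{descent}(1). By (1), Lemma \ref{linear} and the choice of the $\eta_p$, we have $\xi_v\in\cU(\cO_v)$ for all finite $v\nmid q_*$. Hence $(Z,q,\xi)$ is admissible.

Let $x\in X(k)\cap W(Z,q,\xi)$. Then $x\in\cU(\cO_v)$ for all finite $v\nmid q_*$; at the places dividing $q$ this follows from $x\equiv\xi\bmod q$. By Lemma \ref{linear}, the point $w=\psi(x)$ is defined, and it is not congruent to any $z^{(i)}$ modulo any such $v$. By (3), it differs from $w_0,\dots,w_J$. Therefore its Weil height satisfies
\begin{equation}\label{first}
h(w)>\epsilon\log s .
\end{equation}

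Write $w=(t_0:\dots:t_c)$. As $w\neq w_0$, some $t_i$ with $i\geq1$ is nonzero. Put $r_v=|t_i|_v/\max_j|t_j|_v\leq1$. By (2) we have $w\equiv w_0\bmod v$ for $v\in\Sigma'$, so $r_v\leq1/\Nv$ at these places. At the infinite places $x$ is within $1/q$ of $1$, so $r_v\ll1/q$. The product formula and the prime ideal theorem give
\begin{equation}\label{second}
h(w)=-\sum_v\log r_v\geq\log q+\sum_{v\in\Sigma'}\log\Nv-O(1)\geq\log q+\tfrac\epsilon2D^{1/c}-O(1).
\end{equation}
Since $\psi$ is linear, $h(w)\leq h(x)+O(1)$. Averaging \eqref{first} and \eqref{second} completes the proof.
\end{proof}

\end{document}
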